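\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{restated}{Theorem~\ref{thm:order}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\po}{\mathrm{po}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{The number of periodic points of a random cyclic dynamical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $n$ uniform random points on a circle of length one, and move each of them to the last sample point lying less than $r$ ahead of it. For irrational $r$ with irrationality exponent $2$, Adamaszek, Adams and Motta placed the expected number of periodic points between $n^{1/2-\varepsilon}$ and $o(n)$. We prove that it has order $n^{2/3}$ for most $n$, and we find the limit law, which does not depend on $r$. Along the full sequence there is no growth exponent: the lower exponent is $1/2$ and the upper one is $3/4$. We also determine these two exponents for every other irrational $r$. For rational $r$ we find the distribution of the number of periodic points up to an exponentially small error.
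\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Cyclic dynamical systems.}
Let $S^1=\RR/\ZZ$, let $0<r<1$, and let $X\subseteq S^1$ be finite. For $y\in X$, let $f_r(y)$ be the last point of $X$ in the clockwise arc $[y,y+r)$. We write $\per(X,r)$ and $\orb(X,r)$ for the numbers of periodic points and periodic orbits of $f_r\colon X\to X$.

Adamaszek, Adams and Motta \cite{AAM} studied this map on a set $X_n$ of $n$ independent uniform points. Put $\cE_n(r)=\expect[\per(X_n,r)]$. Their main theorem says that for $r=p/q$ in lowest terms $\cE_n(r)\sim n/q$, and there is one periodic orbit with probability tending to $1$. For irrational $r$ it gives $\cE_n(r)=o(n)$, together with $\cE_n(r)=\Omega(n^{1/2-\varepsilon})$ when the irrationality exponent is $2$.

\subsection*{Periodic points of a random sample --- main results.}
For irrational $r$, let $\alpha_-$ be the supremum of those $\alpha$ for which infinitely many rationals satisfy $0<r-p/q<q^{-\alpha}$. Define $\alpha_+$ in the same way using $0<p/q-r<q^{-\alpha}$. Both lie in $[2,\infty]$, and the larger one is the irrationality exponent of $r$. Almost every $r$ has $\alpha_-=\alpha_+=2$.

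\begin{main} Let $0<r<1$.
\begin{itemize}
\item Suppose $r$ is irrational with irrationality exponent less than $3$. Choose $n$ uniformly from $\{1,\ldots,N\}$ and then sample $X_n$. As $N\to\infty$,
\[ \frac{\cE_n(r)}{n^{2/3}}\qquad\text{and}\qquad\Bigl(\frac{\per(X_n,r)}{n^{2/3}},\ \orb(X_n,r)\Bigr) \]
converge in distribution to explicit laws on $(0,\infty)$ and $(0,\infty)\times\{1,2,\ldots\}$ which do not depend on $r$. The limiting number of orbits is unbounded. The threshold $3$ cannot be raised.
\item For every irrational $r$,
\[ \liminf_{n\to\infty}\frac{\log\cE_n(r)}{\log n}=\frac1{\alpha_-},\qquad
\limsup_{n\to\infty}\frac{\log\cE_n(r)}{\log n}=1-\frac1{\max\{2\alpha_-,\alpha_+\}}. \]
If $r$ is badly approximable, then $\cE_n(r)$ is both $\Omega(n^{1/2}\log n)$ and $O(n^{3/4})$, and each of these orders is attained along a subsequence.
\item If $r=p/q$ in lowest terms, then $\per(X_n,r)$ is exponentially close in total variation to a $\mathrm{Binomial}(n,1/q)$ variable conditioned to be congruent to $p^{-1}$ modulo $q$. Both $\cE_n(r)-n/q$ and the probability of a second orbit are exponentially small.
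\end{itemize}
\end{main}

These statements are proved in Theorem~\ref{thm:typical} with Remark~\ref{rem:three}, in Theorem~\ref{thm:extremes}, and in Theorem~\ref{thm:rational}.

The exponents have a simple origin. A step of $f_r$ falls short of $r$ by $1/n$ on average, and $t$ steps fluctuate by about $\sqrt t/n$. What matters is therefore the rational approximation of $r-1/n$, measured by
\[ \delta=\min_{q\ge1,\ p\in\ZZ}\max\bigl\{\sqrt q,\ |n(qr-p)-q|\bigr\}. \]
For a minimizing pair $(q,p)$ put $A=qr-p$. Let $\mu=n^qA^{q-1}e^{-nA}/q!$ if $A>0$, and $\mu=0$ otherwise. The second part of the Main Theorem comes from an estimate which is uniform in $r$.

\begin{restated}
There are absolute constants $c,C,n_0>0$ such that for all $n\ge n_0$ and $0<r<1$,
\[ c\Bigl(q\mu+e^{-8\mu}\frac n\delta\Bigr)\le\cE_n(r)\le C\Bigl(q\mu+e^{-c\mu}\frac n\delta\Bigr). \]
\end{restated}

\subsection*{Related work and related models.}
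The closest work since \cite{AAM} is that of Park \cite{Park}. Park writes each binomial moment of an orbit count as the volume of a polytope times an avoidance factor, and evaluates the volume by lattice-point counts and interpolation. This gives exact formulas for each finite $n$. Park also proves a Poisson limit for the orbit count when $r$ approaches a fixed fraction $l/(2l+1)$ at a critical rate. Our identity \eqref{eq:park} is Park's moment identity, and Lemma~\ref{lem:poisson} is a Poisson approximation which allows the denominator to grow. For the volume we give a closed formula (Proposition~\ref{prop:formula}) in which one can pass to the limit. We know of no earlier improvement of the bounds of \cite{AAM} for a fixed irrational $r$.

Hammond and Kenyon \cite{HK} studied a random map of a discrete torus which moves each site up or to the right. They found many short cycles when the aspect ratio is near a simple rational, and cycles whose length is about the $2/3$ power of the area for typical ratios. The same two regimes occur here. The determinant argument for Proposition~\ref{prop:formula} is in the spirit of Kenyon's generating function for cycle-rooted forests on a torus \cite{Kenyon} and Johnston's formula for volumes of interlacing configurations \cite{Johnston}.

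\subsection*{Application: Vietoris--Rips complexes.}
By \cite{AAM}, deleting dominated vertices reduces the Vietoris--Rips complex of $X_n$ to the subcomplex on the periodic points. Section~\ref{sect:vr} records what our results say about its size.

\section{Preliminaries on cyclic systems and lattices}

Throughout, $c$ and $C$ are positive absolute constants which may change from line to line, and $n$ exceeds a large absolute constant. Dependence on a parameter is shown by a subscript.

\subsection{Definitions and basic facts}
Lift $X$ to a periodic subset of $\RR$, and let $F(y)$ be the largest lifted point below $y+r$. Then $F$ is a nondecreasing lift of $f_r$. A periodic orbit has \emph{type} $(\ell,w)$ if it has $\ell$ points and $F^\ell(y)=y+w$ on its lift. All periodic orbits have the same type, and this vector is primitive \cite[Section~2.1]{AAM}.

\begin{definition}
For $v=(t,k)\in\ZZ^2$ put $t(v)=t$, $d(v)=\gcd(t,k)$ and
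\[ A(v)=tr-k,\qquad x(v)=nA(v)-t,\qquad \|v\|=\max\{|t|^{1/2},|x(v)|\}. \]
We call $v$ \emph{admissible} if $t\ge1$ and $0<A(v)<1$. Its \emph{weight} is
\[ h(v)=n^tA(v)^{t-1}e^{-nA(v)}/t! \]
if $v$ is admissible, and $h(v)=0$ otherwise.
\end{definition}

Enumerate the lift of a $t$-element set $Y\subseteq S^1$ increasingly, so that $y_{i+t}=y_i+1$. For $v=(t,k)$ with $t\geq1$, let $Z_v$ count the $t$-element sets $Y\subseteq X$ with $F(y_i)=y_{i+k}$ for all $i$. An increasing bijection of $\ZZ$ is a shift, so these sets are exactly the unions of $d(v)$ orbits of type $v/d(v)$. Thus for primitive $v$ the variable $Z_v$ counts orbits of type $v$, and $Z_{jv}=\binom{Z_v}{j}$.

For a random sample, almost surely every set counted by $Z_v$ satisfies
\begin{equation}\label{eq:interlace}
y_{i+k}<y_i+r<y_{i+k+1}\qquad\text{for all }i.
\end{equation}
Summing over a period shows that $Z_v=0$ almost surely unless $v$ is admissible.

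\subsection{Short vectors}
The points $(t(v),x(v))$ form a lattice of covolume $n$, because
\begin{equation}\label{eq:det}
|t(v)x(u)-t(u)x(v)|=n\,|\det(u,v)|.
\end{equation}
By Minkowski's theorem some $v\ne0$ has $\|v\|\le n^{1/3}$, while nonzero vectors with $t=0$ have $\|v\|\ge n$. Hence $\delta=\min_{v\neq0}\|v\|$ and $1\le\delta\le n^{1/3}$. Fix a minimizer $v_*=(q,p)$ with $q\ge1$. It is primitive and $A(v_*)\le2\delta^2/n<1$, so $\mu=h(v_*)$. We put
\[ R=n/\delta^3,\qquad\text{so that }1\le R\le n. \]

\begin{lemma}\label{lem:short}
If $v$ is primitive, $t(v)\ge1$ and $\|v\|^3<n/2$, then $v=v_*$.
\end{lemma}
\begin{proof}
Otherwise $v$ and $v_*$ are linearly independent, and \eqref{eq:det} gives $n\le2\|v\|^3$.
\end{proof}

\subsection{Probabilistic preliminaries}
We use $\prob,\expect$ for the sample $X_n$, and $\prob^*,\expect^*$ for a Poisson process of intensity $n$ on $S^1$. For admissible $v$ we often abbreviate $t(v),A(v),x(v)$ to $t,A,x$. Set
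\[ \rho(v)=\frac{n!}{(n-t)!}\,\frac{(1-A)^{n-t}}{n^te^{-nA}}, \]
with $\rho(v)=0$ if $t>n$. The next two lemmas follow from Stirling's formula and are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:weight}
For admissible $v$ we have $h(v)\le1/(A\sqrt t)$ and
\begin{equation}\label{eq:weight}
h(v)\le\frac{Cn}{t^{3/2}}\exp\Bigl(-\frac{cx^2}{t+|x|}\Bigr),\qquad h(v)\le\frac{Cnt}{\|v\|^5}\le\frac{Cn}{\|v\|^3}.
\end{equation}
If $t\to\infty$ and $x/\sqrt t$ stays bounded, then $h(v)\sim n(2\pi t^3)^{-1/2}e^{-x^2/2t}$.
\end{lemma}

\begin{lemma}\label{lem:compare}
\textup{(a)} We always have $\rho(v)\le e\sqrt n$. If $t\le n/2$ then $\rho(v)\le2$. If also $|x|\le n/4$, then $\log\rho(v)=O((t+x^2)/n)$.

\textup{(b)} Let $U\subseteq S^1$ be a fixed set of measure at most $1/2$, and let $D$ be an event determined by the points in $U$. The probability of $D$ for $X_n$, and also for $X_{n-1}$, is at most $C\,\prob^*[D]$.
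\end{lemma}

\section{Counting periodic orbits}

\subsection{A closed formula for the moments}
For admissible $v=(t,k)$, let $t!\,V(v)$ be the probability that $t$ uniform points satisfy \eqref{eq:interlace}. A subset of $X$ satisfying \eqref{eq:interlace} is counted by $Z_v$ exactly when $X$ misses the arcs $(y_{i+k},y_i+r)$. These arcs are disjoint and have total length $A$. Therefore, as in \cite[Section~3]{Park},
\begin{equation}\label{eq:park}
\expect[Z_v]=\rho(v)\,\expect^*[Z_v],\qquad \expect^*[Z_v]=n^te^{-nA}V(v).
\end{equation}

\begin{proposition}\label{prop:formula}
For admissible $v$,
\begin{equation}\label{eq:volume}
V(v)=\sum_{j\ge1}\frac{(-1)^{j+d(v)}}{j!}\sum_{v_1+\cdots+v_j=v}\ \prod_{i=1}^j\frac{A(v_i)^{t(v_i)-1}}{t(v_i)!},
\end{equation}
where the inner sum is over ordered tuples of admissible vectors. Equivalently,
\begin{equation}\label{eq:formula}
\expect^*[Z_v]=\sum_{j\ge1}\frac{(-1)^{j+d(v)}}{j!}\sum_{v_1+\cdots+v_j=v}h(v_1)\cdots h(v_j).
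\end{equation}
\end{proposition}

\begin{proof}
Let $y_1,\ldots,y_t\in S^1$ be independent and uniform, put $b_i=y_i+r$, and write $\vec d$ for clockwise distance. For a permutation $\sigma$ let $L(\sigma)=\sum_i\vec d(y_{\sigma(i)},b_i)$. This is nonnegative and congruent to $tr$ modulo $1$, so it lies in $\{A,A+1,\ldots\}$. We compute the expectation of
\[ S=\sum_{\sigma:\ L(\sigma)=A}\operatorname{sgn}\sigma \]
in two ways.

Suppose the $y_i$ and the $b_i$ do not alternate around the circle. Then some arc from $y_a$ to $y_{a'}$, with $a\ne a'$, contains no $b_i$. The difference $\vec d(y_a,b_i)-\vec d(y_{a'},b_i)$ is then the same for all $i$. Exchanging the partners of $y_a$ and $y_{a'}$ preserves $L$ and reverses the sign, so $S=0$.

Suppose they alternate. Matching each $b_i$ with the point just before it is the unique way to minimize $L$. The arcs of this matching are disjoint, so the minimum is below $1$ and equals $A$. On the ordered lift the matching is a shift by some $k'$, and $L=tr-k'$ forces $k'=k$. Thus alternation is equivalent to \eqref{eq:interlace}, and in this case $S=(-1)^{t-d(v)}$. Hence $\expect[S]=(-1)^{t-d(v)}\,t!\,V(v)$.

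Now fix $\sigma$ with cycle lengths $t_1,\ldots,t_j$. The contributions of the cycles to $L(\sigma)$ are independent, almost surely positive, and congruent to $t_ir$ modulo $1$. Up to a null event, $L(\sigma)=A$ therefore means that there are admissible vectors $v_i=(t_i,k_i)$ with sum $v$, and that the $i$-th cycle contributes $A(v_i)$. Within that cycle any $t_i-1$ of the distances are independent and uniform on $[0,1)$. The cycle contributes $A(v_i)$ exactly when their sum is at most $A(v_i)$, which has probability $A(v_i)^{t_i-1}/(t_i-1)!$.

There are $t!/(t_1\cdots t_j)$ permutations with an ordered list of cycles of lengths $t_1,\ldots,t_j$. Each permutation with $j$ cycles has $j!$ such orderings and sign $(-1)^{t-j}$. Summing gives \eqref{eq:volume}, and multiplying by $n^te^{-nA}$ gives \eqref{eq:formula}.
\end{proof}

\subsection{Example: rational $r$}

\begin{theorem}\label{thm:rational}
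Let $r=p/q$ in lowest terms. Put $\beta_\ell=q\binom n\ell q^{-\ell}(1-1/q)^{n-\ell}$ if $\ell p\equiv1\pmod q$, and $\beta_\ell=0$ otherwise. Then
\[ \prob[\orb(X_n,r)\ge2]+\sum_\ell\bigl|\prob[\per(X_n,r)=\ell]-\beta_\ell\bigr|\le Cq^2e^{-cn/q^3}, \]
and $|\cE_n(r)-n/q|\le Cnq^2e^{-cn/q^3}$.
\end{theorem}

\begin{proof}
Let $ap\equiv1\pmod q$. For positive $\ell\equiv a$, the vector $v_\ell=(\ell,(\ell p-1)/q)$ is primitive. It has $A(v_\ell)=1/q$, the least positive value of $A$. So only $j=1$ occurs in \eqref{eq:volume}, and $\expect[Z_{v_\ell}]=\beta_\ell$. With $\omega$ running over the $q$-th roots of unity,
\[ \sum_\ell\beta_\ell z^\ell=\sum_\omega\omega^{-a}\Bigl(1-\frac1q+\frac{\omega z}q\Bigr)^n. \]
For $\omega\ne1$ we have $|1-1/q+\omega/q|\le1-c/q^3$. Hence $\sum\beta_\ell=1+O(qe^{-cn/q^3})$ and $\sum\ell\beta_\ell=n/q+O(ne^{-cn/q^3})$.

If $q=2$ then $2v_\ell$ is not admissible. If $q\ge3$ and $t=2\ell$, then only $j=1,2$ occur for $2v_\ell$, and
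\[ V(2v_\ell)=\frac{q^{2-t}}{2\,t!}\Bigl(\sum_{s\equiv a\ (q)}\binom ts-\frac{2^t}q\Bigr)\le\frac{q^{2-t}}{2\,t!}\Bigl(2\cos\frac\pi q\Bigr)^t, \]
again by summing over roots of unity. By \eqref{eq:park} and the binomial theorem,
\[ \sum_\ell\expect[Z_{2v_\ell}]\le\frac{q^2}2\Bigl(1-\frac2q+\frac2q\cos\frac\pi q\Bigr)^n\le q^2e^{-cn/q^3}. \]
Finally, $\beta_\ell-2\expect[Z_{2v_\ell}]\le\prob[Z_{v_\ell}=1]\le\beta_\ell$. The events $Z_{v_\ell}=1$ are disjoint, and each implies $\per=\ell$ and $\orb=1$. Together they have probability $1-O(q^2e^{-cn/q^3})$. Both claims follow, the second because $\per\le n$.
\end{proof}

\subsection{Orbits as random loops}
The signs in \eqref{eq:formula} make it awkward for inequalities, so we also use a second description.

\begin{lemma}\label{lem:loops}
Let $v=(\ell,w)$ be primitive and admissible, and put $h=h(v)$ and $\eta=A\sqrt\ell$. Then
\begin{itemize}
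\item[(a)] $(1-Cj^2\eta)h^j\le j!\,\expect^*[Z_{jv}]\le h^j$ for all $j\ge1$;
\item[(b)] $\prob[Z_v=0]\le Ce^{-ch}$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{loop} consists of a point $y_0\in S^1$ and numbers $a_1,\ldots,a_\ell>0$ with sum $A$. Its points are $y_i=y_{i-1}+r-a_i$, and its arcs are $J_i=[y_i,y_i+a_i)$ for $1\le i\le\ell$. An orbit of type $v$ with a marked point is the same as a loop with disjoint arcs, each of which meets $X$ exactly in its left endpoint. Distinct orbits have disjoint arcs.

The space of loops has volume $A^{\ell-1}/(\ell-1)!$. Integrating over the positions of the $j\ell$ points (the Mecke formula \cite[Theorem~4.4]{LP}) gives
\begin{equation}\label{eq:mecke}
j!\,\expect^*[Z_{jv}]=h^j\cdot\prob[\text{the $j\ell$ arcs of $j$ independent uniform loops are disjoint}].
\end{equation}
The same computation applies to orbits whose arcs are required to lie in a given set.

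Let $W=A/\ell+\max_i|a_1+\cdots+a_i-iA/\ell|$. Since $r=(w+A)/\ell$, the arc $J_i$ lies within distance $W$ of $y_0+iw/\ell$. These $\ell$ centres are equally spaced on the circle. The partial sums of the $a_i/A$ are the order statistics of $\ell-1$ uniform variables. The empirical distribution function of $m$ such variables has error above $s$ with probability at most $2e^{-2ms^2}$ \cite{Massart}. Hence $\expect[W]\le C_1A/\sqrt\ell$ for an absolute constant $C_1$.

(a) Two arcs of one loop can meet only if $2W\ge1/\ell$. Arcs of two loops can meet only if $y_0-y_0'$ is within $W+W'$ of a multiple of $1/\ell$. Each event has probability at most $4\ell\,\expect[W]\le4C_1\eta$. Apply a union bound in \eqref{eq:mecke}.

(b) Let $K=\lfloor1/(16C_1\eta)\rfloor$. By Lemma~\ref{lem:weight} we have $h\le1/\eta$. So if $K=0$, then $h$ is bounded and there is nothing to prove. Otherwise $h\le CK$. Put $b=1/(2K\ell)$, so that $b/4\ge2\expect[W]$, and let
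\[ U_i=[ib,(i+1)b)+\tfrac1\ell\ZZ\subseteq S^1,\qquad 0\le i<K. \]
These sets are disjoint and their union has measure $1/2$.

Let $N_i$ count the orbits of type $v$ whose arcs lie in $U_i$. It depends only on $X\cap U_i$. A loop has disjoint arcs inside $U_i$ if $W\le b/4$ and $y_0$ is in the open middle half of a component of $U_i$. This has probability at least $1/(8K)$, so $m:=\expect^*[N_i]\ge h/(8K)$. Dropping the requirement that two loops avoid each other gives $\expect^*[N_i(N_i-1)]\le m^2$. By Cauchy--Schwarz, $\prob^*[N_i=0]\le1/(1+m)$. The $N_i$ are independent under $\prob^*$, so Lemma~\ref{lem:compare}(b) yields
\[ \prob[Z_v=0]\le C\bigl(1+h/(8K)\bigr)^{-K}\le Ce^{-ch}.\qedhere \]
\end{proof}

\section{A uniform estimate for the number of periodic points}

\subsection{Coalescence}
Neighbouring trajectories see disjoint parts of the sample for about $\delta^2$ steps. During that time their gap is a random walk, the forward version of the one behind the Catalan numbers of \cite{AAM}.

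\begin{proposition}\label{prop:upper}
For $K\ge1$ we have $\expect[(\per(X_n,r)-Kn/\delta)_+]\le CK^{-1/3}n/\delta$. Consequently, for every event $D$,
\begin{equation}\label{eq:event}
\expect[\per(X_n,r)\mathbf 1_D]\le C\,\prob[D]^{1/4}\,n/\delta.
\end{equation}
\end{proposition}

\begin{proof}
The second claim follows from the first with $K=\prob[D]^{-3/4}$. The first is trivial if $K\ge\delta$ or $\delta<8$. Assume otherwise, and let $T=\lfloor\delta^2K^{-2/3}/2\rfloor\ge1$.

For a lifted sample point $y$ with successor $y'$, consider the gap $F^T(y')-F^T(y)$. Over one period these gaps sum to $1$, and $|f_r^T(X_n)|\ge\per(X_n,r)$ of them are positive. At most $Kn/\delta$ of them exceed $\delta/(Kn)$. By symmetry it therefore suffices to take the sample $\{0\}\cup X_{n-1}$, with $y=0$, and to prove
\begin{equation}\label{eq:gap}
\prob\bigl[0<n(F^T(y')-F^T(y))\le\delta/K\bigr]\le CK^{-1/3}/\delta.
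\end{equation}

Put $\xi_s=n(F^s(y)-s(r-1/n))$, and define $\xi_s'$ likewise from $y'$. Let $g_s=\xi'_s-\xi_s$, and let $\zeta$ be the first $s$ with $g_s=0$. Let $G$ be the event that both sequences stay in $[-\delta/8,\delta/8]$ up to time $\min\{\zeta,T\}$, and that either $\zeta\le T$ or $g_T>\delta/K$. The event in \eqref{eq:gap} is contained in $G^c$.

For $0\le s\le T$ let $B_s$ be the arc of radius $\delta/(4n)$ about $s(r-1/n)$. Since $T<\delta^2$, every $v$ with $1\le t(v)\le T$ has $|x(v)|\ge\delta$, so these arcs are disjoint. Their total length is at most $\delta^3/(2n)\le1/2$. In the rescaled coordinate of step $s+1$, the point $\xi_{s+1}$ is the last sample point below $\xi_s+1$, and similarly for $\xi'$. As $\delta/8+1\le\delta/4$, the event $G$ is determined by the points in $\bigcup B_s$. By Lemma~\ref{lem:compare}(b) it is enough to bound $\prob^*[G^c]$. This probability is unchanged if each step uses its own independent unit Poisson process on $\RR$, and we now work in that model.

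There $\xi$ and $\xi'$ are martingales in their joint filtration, with increments distributed as one minus a standard exponential. Up to time $\zeta$ the gap can be realized with independent standard exponentials $e_i,e_i'$, as follows. Start from $g_0=e_0$. If $e_s'>g_{s-1}$ then $\zeta=s$, and otherwise $g_s=g_{s-1}-e_s'+e_s$. So $\zeta>s$ means that the first $s$ partial sums of the variables $e_{i-1}-e_i'$ are positive. These variables are independent with a common symmetric density, and Sparre Andersen's theorem \cite[Chapter~XII]{Feller} gives
\[ \prob^*[\zeta>s]=\binom{2s}s4^{-s}\le(s+1)^{-1/2}. \]
Thus $\expect^*[\min\{\zeta,T\}]\le2\sqrt T$. By Doob's inequality, the probability that $\xi$ or $\xi'$ leaves $[-\delta/8,\delta/8]$ by time $\min\{\zeta,T\}$ is at most $C\sqrt T/\delta^2$.

A sum of $m$ variables $e_i-e_i'$ has density at most $\frac1{2\pi}\int(1+\theta^2)^{-m}d\theta\le C/\sqrt m$. Conditioning at time $\lfloor T/2\rfloor$ gives
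\[ \prob^*[\zeta>T,\ g_T\le\delta/K]\le\frac C{\sqrt T}\cdot\frac{\delta}{K\sqrt T}. \]
By the choice of $T$ both bounds are at most $CK^{-1/3}/\delta$, which proves \eqref{eq:gap}.
\end{proof}

\subsection{Short orbits}
We next show that a short orbit almost always has type $v_*$, and that the number of orbits of this type is nearly Poisson when $R$ is large.

\begin{lemma}\label{lem:other}
For $0<\varepsilon\le1/2$,
\[ \prob[Z_{v_*}=0,\ \per(X_n,r)\le\varepsilon n/\delta]\le Ce^{-cR/\varepsilon}+Ce^{-cn^{1/3}}. \]
\end{lemma}

\begin{proof}
Put $T=\varepsilon n/\delta\le n/2$ and $b=n/q\ge n^{1/3}$. By Lemmas~\ref{lem:compare}(a) and \ref{lem:loops}(a), the probability is at most $2\sum h(u)$. The sum is over admissible $u$ with $t=t(u)\le T$ and $m=\det(u,v_*)\ne0$. Since $|t\,x(v_*)|\le n/2$, equation \eqref{eq:det} gives $|x(u)|\ge|m|b/2$. By \eqref{eq:weight},
\[ h(u)\le Cnt^{-3/2}\bigl(e^{-cm^2b^2/t}+e^{-cb}\bigr)\le Cnb^{-3}e^{-cm^2b^2/T}+Cne^{-cb}, \]
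where $c$ has been decreased in the second step.

There is at most one admissible $u$ for each $t$, so the last terms sum to at most $Ce^{-cn^{1/3}}$. For fixed $m$ the vectors $u$ lie in one coset of $\ZZ v_*$, so there are at most $T/q+1$ of them. Since $q\le\delta^2$ and $\delta^3\le n$, we have $(T/q+1)nb^{-3}\le2$ and $b^2/T\ge R/\varepsilon$. Summing over $m\neq0$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:poisson}
For all $j\ge1$ we have $j!\,\expect[Z_{jv_*}]=\mu^j(1+O(j^2/R))$. Hence
\[ \prob[Z_{v_*}=0]=e^{-\mu}+O\bigl((\mu+\mu^2)e^\mu/R\bigr). \]
\end{lemma}

\begin{proof}
We may assume that $v_*$ is admissible. Then $A(v_*)\sqrt q\le2\delta^3/n=2/R$.

Suppose $j^2<R$. Then $jq\le n^{2/3}$ and $|jx(v_*)|\le\sqrt n$. So $jv_*$ is admissible, and $\log\rho(jv_*)=O(j^2\delta^2/n)=O(j^2/R)$. Now apply \eqref{eq:park} and Lemma~\ref{lem:loops}(a).

Suppose $j^2\ge R$. Then it suffices to show that $\rho(jv_*)\le Cj^2/R$ when $jv_*$ is admissible. If $jq\le n/2$ then $\rho\le2$. Otherwise $j^2/R\ge n/(4\delta)\ge\sqrt n/4$, while $\rho\le e\sqrt n$.

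The second claim follows from $\prob[Z_{v_*}=0]=1+\sum_{j\ge1}(-1)^j\expect[Z_{jv_*}]$.
\end{proof}

\begin{theorem}\label{thm:order}
There are absolute constants $c,C,n_0>0$ such that for all $n\ge n_0$ and $0<r<1$,
\[ c\Bigl(q\mu+e^{-8\mu}\frac n\delta\Bigr)\le\cE_n(r)\le C\Bigl(q\mu+e^{-c\mu}\frac n\delta\Bigr). \]
\end{theorem}

\begin{proof}
Write $Z=Z_{v_*}$. All orbits have one type, so
\[ \cE_n(r)=q\,\expect[Z]+\expect[\per(X_n,r)\mathbf 1_{Z=0}]. \]
The upper bound follows from $\expect[Z]\le2\mu$, Lemma~\ref{lem:loops}(b) and \eqref{eq:event}.

For the lower bound, \eqref{eq:weight} gives $\mu\le CRq/\delta^2$. Since $n/\delta=R\delta^2$, this implies
\begin{equation}\label{eq:two}
q\mu\le Cn/\delta,\qquad\text{and}\qquad n/\delta\le CR^2q\quad\text{if }\mu\ge1/8.
\end{equation}
Let $R_0$ be a large absolute constant.

Suppose $R\ge R_0$. Lemma~\ref{lem:poisson} gives $\cE_n(r)\ge q\mu/2$. If $\mu>\frac14\log R$, then $e^{-8\mu}n/\delta\le Cq\mu$ by \eqref{eq:two}, and we are done. If $\mu\le\frac14\log R$, then Lemma~\ref{lem:poisson} gives $\prob[Z=0]\ge e^{-\mu}/2$. The probability in Lemma~\ref{lem:other} with $\varepsilon=1/2$ is at most $Ce^{-cR^{1/3}}\le R^{-1/4}/4\le e^{-\mu}/4$. Thus $\per>n/(2\delta)$ with probability at least $e^{-\mu}/4$, which suffices.

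Suppose $R<R_0$. By \eqref{eq:two} it is enough to show $\cE_n(r)\ge cn/\delta$. Choose absolute constants $\varepsilon$ and $n_0$ so that the probability in Lemma~\ref{lem:other} is at most $1/4$. If $\mu<1/8$, then $\prob[Z\ge1]\le1/4$, so $\per>\varepsilon n/\delta$ with probability at least $1/2$. If $\mu\ge1/8$, then $q\ge cn/\delta$ by \eqref{eq:two}, and $\per\ge\min\{q,\varepsilon n/\delta\}$ with probability at least $3/4$.
\end{proof}

\section{Extreme values for $r$ irrational}

A good approximation of $r$ from below produces a peak of $\cE_n(r)$ followed by a dip. A very good approximation from either side makes $r$ behave like a rational over a long range of $n$.

\begin{lemma}\label{lem:peaks}
Let $r$ be irrational.
\begin{itemize}
\item[(a)] Let $\alpha\ge2$, and let $p/q$ be a reduced fraction with $0<r-p/q<q^{-\alpha}$ and $q$ sufficiently large. Then there are $n_1,n_2\ge q^\alpha$ such that
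\[ \cE_{n_1}(r)\ge c\,n_1^{1-1/(2\alpha)},\qquad \cE_{n_2}(r)\le C\,n_2^{1/\alpha}\log n_2. \]
\item[(b)] If $3<\beta<\max\{\alpha_-,\alpha_+\}$, then for infinitely many $N$ we have $\cE_n(r)\ge cn^{1-1/\beta}$ throughout $N/2\le n\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v=(q,p)$, $A=A(v)$ and $n_1=\lceil q/A\rceil\ge q^\alpha$. For $n=n_1$ we have $0\le x(v)<1$, so $\|v\|=\sqrt q$ and $v=v_*$ by Lemma~\ref{lem:short}. Lemma~\ref{lem:weight} gives $\mu\ge cn_1q^{-3/2}$. Theorem~\ref{thm:order} then gives $\cE_{n_1}(r)\ge cn_1/\sqrt q$, which is the first bound.

Write $h_n$ for the weight of $v$ at sample size $n$. Then $h_{n_1}\ge cn_1^{1/4}$, $h_{n+1}\ge h_n/e$, and $h_n\to0$. Fix a large absolute constant $B$, and let $n_2$ be the first $n\ge n_1$ with $h_n\le B\log n$. For large $q$ we have $n_2>n_1$, so $h_{n_2}\ge\frac B3\log n_2$. By Lemmas~\ref{lem:compare}(a) and \ref{lem:loops},
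\[ \cE_{n_2}(r)\le2qh_{n_2}+Cn_2e^{-ch_{n_2}}\le Cq\log n_2, \]
and $q\le n_2^{1/\alpha}$.

(b) Take a reduced fraction with $|qr-p|\le q^{1-\beta}/2$ and $q$ large, and let $N=\lfloor q^\beta\rfloor$. For $N/2\le n\le N$ the vector $v=(q,p)$ has $q/2\le|x(v)|\le3q/2$. Hence $v=v_*$ by Lemma~\ref{lem:short}, and $\mu\le Cne^{-cq}\le1$ by \eqref{eq:weight}. Theorem~\ref{thm:order} gives $\cE_n(r)\ge cn/q\ge cn^{1-1/\beta}$.
\end{proof}

Recall that $r$ is \emph{badly approximable} if $q|qr-p|$ is bounded away from zero over all $q\ge1$ and $p\in\ZZ$.

\begin{theorem}\label{thm:extremes}
Let $r$ be irrational. With the convention $1/\infty=0$,
\[ \liminf_{n\to\infty}\frac{\log\cE_n(r)}{\log n}=\frac1{\alpha_-},\qquad
\limsup_{n\to\infty}\frac{\log\cE_n(r)}{\log n}=1-\frac1{\max\{2\alpha_-,\alpha_+\}}. \]
Each of the inequalities $\cE_n(r)\le Cn^{1/2}\log n$ and $\cE_n(r)\ge cn^{3/4}$ holds for infinitely many $n$. If $r$ is badly approximable, then $c_rn^{1/2}\log n\le\cE_n(r)\le C_rn^{3/4}$ for all $n$.
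\end{theorem}

\begin{proof}
Lemma~\ref{lem:peaks}(a) applies to infinitely many fractions when $2\le\alpha<\alpha_-$. It also does so when $\alpha=2$, by taking every other continued fraction convergent. This proves the second claim, and shows that the lower limit is at most $1/\alpha_-$ and the upper limit is at least $1-1/(2\alpha_-)$. If $\alpha_+>2\alpha_-$, then $\alpha_+>4$, and Lemma~\ref{lem:peaks}(b) shows that the upper limit is at least $1-1/\alpha_+$.

For the reverse inequalities consider the following conditions, where $\alpha,\alpha'\ge2$ and $\kappa>0$:
\begin{align}
qr-p&\ge\kappa q^{1-\alpha}\quad\text{whenever }p/q<r,\label{eq:below}\\
p-qr&\ge\kappa q^{1-\alpha'}\quad\text{whenever }p/q>r.\label{eq:above}
\end{align}
For suitable $\kappa$ they hold when $\alpha>\alpha_-$ and when $\alpha'>\alpha_+$, respectively. For badly approximable $r$ they hold with $\alpha=\alpha'=2$. Infinite exponents are covered by $1\le\cE_n(r)\le n$. In the rest of the proof constants may depend on $\alpha,\alpha',\kappa$, and $(q,p)=v_*$.

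Assume both conditions. If $p/q<r$, then $\kappa n\delta^{2-2\alpha}\le nA(v_*)\le2\delta^2$, so $\delta\ge cn^{1/(2\alpha)}$. If $p/q>r$, then $\delta\ge q+\kappa nq^{1-\alpha'}\ge cn^{1/\alpha'}$. By \eqref{eq:event},
\[ \cE_n(r)\le Cn/\delta\le Cn^{1-1/\max\{2\alpha,\alpha'\}}. \]

It remains to show that \eqref{eq:below} implies $\cE_n(r)\ge cn^{1/\alpha}\log n$ for large $n$. We use the lower bound in Theorem~\ref{thm:order}. If $\mu<1$, it gives $\cE_n(r)\ge cn^{2/3}$. So let $\mu\ge1$. Then $p/q<r$, and \eqref{eq:weight} forces $|x(v_*)|\le C(\sqrt{q\log n}+\log n)$. Hence
\[ \kappa nq^{1-\alpha}\le nA(v_*)\le C(q+\log n). \]
For large $n$ this rules out $q\le\log n$, and then it gives $q\ge cn^{1/\alpha}$. If $q\ge n^{3/5}$ or $\mu\ge\frac1{100}\log n$, the term $q\mu$ is large enough. Otherwise $\delta\le Cn^{0.31}$, and $e^{-8\mu}n/\delta\ge cn^{0.61}$.
\end{proof}

\section{Typical values for $r$ irrational}

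\subsection{The law attached to a lattice}
Let $\cL=\mathrm{SL}_2(\RR)/\mathrm{SL}_2(\ZZ)$ be the space of lattices of covolume one in $\RR^2$, with its Haar probability measure. By \eqref{eq:det} it contains
\[ \Lambda_n(r)=\bigl\{\bigl(n^{-2/3}t(v),\ n^{-1/3}x(v)\bigr):v\in\ZZ^2\bigr\}. \]
For $z=(\tau,\xi)\in\RR^2$ write $\tau(z)=\tau$. Put $H(z)=(2\pi\tau^3)^{-1/2}e^{-\xi^2/2\tau}$ if $\tau>0$, and $H(z)=0$ otherwise.

\begin{definition}
Let $\Lambda\in\cL$. If $z\in\Lambda$ has $\tau(z)>0$ and is $d$ times a primitive vector, put
\[ m_\Lambda(z)=\sum_{j\ge1}\frac{(-1)^{j+d}}{j!}\sum_{\substack{z_1,\ldots,z_j\in\Lambda\\ z_1+\cdots+z_j=z}}H(z_1)\cdots H(z_j). \]
Let $\Lambda^+$ be the set of primitive $z\in\Lambda$ with $\tau(z)>0$. For $z\in\Lambda^+$ and $i\ge1$ put
\[ P_\Lambda(z,i)=\sum_{j\ge i}(-1)^{j-i}\binom ji m_\Lambda(jz),\qquad\text{and let}\qquad\Phi(\Lambda)=\sum_{z\in\Lambda^+}\tau(z)\,m_\Lambda(z). \]
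\end{definition}

Let $\mathbf z_n\in\Lambda_n(r)$ be the point corresponding to the type of the periodic orbits of $X_n$. Then $\per(X_n,r)=n^{2/3}\,\tau(\mathbf z_n)\,\orb(X_n,r)$.

\begin{theorem}\label{thm:lattice}
Suppose $n\to\infty$ along a sequence for which $\Lambda_n(r)\to\Lambda\in\cL$, where $r$ may depend on $n$. Then the series above converge absolutely, $P_\Lambda$ is a probability distribution, and $(\mathbf z_n,\orb(X_n,r))$ converges in distribution to $P_\Lambda$. Moreover $n^{-2/3}\cE_n(r)\to\Phi(\Lambda)\in(0,\infty)$.
\end{theorem}

\begin{proof}
Write $\Lambda_n(r)=\gamma_n\Lambda$, where $\gamma_n$ tends to the identity matrix. Let $v_n(z)\in\ZZ^2$ correspond to $\gamma_nz$, so that $v_n\colon\Lambda\to\ZZ^2$ is a group isomorphism.

For each $z\in\Lambda$ we have $h(v_n(z))\to H(z)$. If $\tau(z)>0$, this is the last claim of Lemma~\ref{lem:weight}. If $\tau(z)=0$ and $z\ne0$, it follows from $h(v)\le Cnt/\|v\|^5$. In the other cases $v_n(z)$ is eventually not admissible. For every fixed $T$, the bound $h(v)\le Cn/\|v\|^3$ also gives
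\begin{equation}\label{eq:dominate}
h(v_n(z))\le C_T|z|^{-3}\qquad\text{whenever }z\neq0\text{ and }t(v_n(z))\le Tn^{2/3}.
\end{equation}
Here $|z|$ is the Euclidean norm, so the right side is summable over $\Lambda\setminus\{0\}$.

Fix $z$ with $\tau(z)>0$, and apply \eqref{eq:formula} to $v_n(z)$. Every admissible part of a decomposition satisfies \eqref{eq:dominate} with $T=\tau(z)+1$. The terms are thus dominated by those of the series for $\exp(C_T\sum_{z'\neq0}|z'|^{-3})$. Since $\rho(v_n(z))\to1$, dominated convergence gives
\[ \expect[Z_{v_n(z)}]\to m_\Lambda(z). \]
For $z\in\Lambda^+$ the $j$-th binomial moment of $Z_{v_n(z)}$ therefore tends to $m_\Lambda(jz)$. By Lemma~\ref{lem:loops}(a) we have $0\le m_\Lambda(jz)\le H(z)^j/j!$. The Bonferroni inequalities now give $\prob[Z_{v_n(z)}=i]\to P_\Lambda(z,i)$. Each moment of $Z_{v_n(z)}$ is bounded in $n$, so also
\begin{equation}\label{eq:limitmoments}
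\sum_{i\ge j}\binom ijP_\Lambda(z,i)=m_\Lambda(jz)\qquad(j\ge1).
\end{equation}

We check that no mass escapes. Since the lattices converge, $\delta\ge c_\Lambda n^{1/3}$. By Proposition~\ref{prop:upper} the variables $n^{-2/3}\per(X_n,r)$ are uniformly integrable. Given $\varepsilon>0$, choose $T$ with $\prob[\tau(\mathbf z_n)>T]<\varepsilon$. By \eqref{eq:dominate} and $\expect[Z_v]\le2h(v)$, there is a finite set $S\subseteq\Lambda$ with $\prob[\gamma_n^{-1}\mathbf z_n\notin S]<2\varepsilon$ for large $n$. Each element of $S\setminus\Lambda^+$ has probability tending to $0$. For each of the others, the number of orbits has bounded mean. Hence $P_\Lambda$ has total mass one and is the limit law.

Uniform integrability shows that $n^{-2/3}\cE_n(r)$ tends to $\sum_{z,i}\tau(z)\,i\,P_\Lambda(z,i)$, which is finite and positive. By \eqref{eq:limitmoments} this sum is $\Phi(\Lambda)$.
\end{proof}

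\subsection{Averaging over the sample size}
As $n$ varies, the term $1/n$ in $r-1/n$ shears $\Lambda_n(r)$ along a long horocycle. The lattices therefore spread over $\cL$ although $r$ is fixed. Put
\[ \Delta_N(r)=\min_{\ell\ge1,\ w\in\ZZ}\max\bigl\{\ell N^{-1/3},\ |\ell r-w|N^{2/3}\bigr\}. \]
The following is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:equi}
Let $N\to\infty$ along a sequence with $\Delta_N(r)\to\infty$. Then $\frac1N\sum_{n\le N}G(\Lambda_n(r))\to\int_\cL G$ for every bounded continuous function $G$ on $\cL$.
\end{proposition}

Suppose $r$ is irrational with irrationality exponent below $3$. Then $|\ell r-w|\ge c_r\ell^{-\beta}$ for some $\beta<2$, and so $\Delta_N(r)\to\infty$ along all integers. For an arbitrary irrational $r$, let $q_k$ be the denominators of its convergents. Since $|\ell r-w|\ge1/(2q_k)$ for $1\le\ell<q_k$, we have $\Delta_N(r)\ge q_k^{1/3}/2$ at $N=q_k^2$.

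\begin{theorem}\label{thm:typical}
Let $r$ be irrational with irrationality exponent less than $3$, and let $n$ be uniform on $\{1,\ldots,N\}$. Let $\Lambda$ be a Haar random lattice and, given $\Lambda$, let $(\mathbf z,I)$ have law $P_\Lambda$. As $N\to\infty$,
\[ \frac{\cE_n(r)}{n^{2/3}}\Rightarrow\Phi(\Lambda),\qquad
\Bigl(\frac{\per(X_n,r)}{n^{2/3}},\ \orb(X_n,r)\Bigr)\Rightarrow\bigl(\tau(\mathbf z)I,\ I\bigr), \]
and $\cE_n(r)/(n^{2/3}\Phi(\Lambda_n(r)))\to1$ in probability. We have $\prob[I\ge i]>0$ for every $i$. For an arbitrary irrational $r$, the same limits hold along $N=q_k^2$.
\end{theorem}

\begin{proof}
Haar measure has full support. Applying Proposition~\ref{prop:equi} to one badly approximable number shows that every $\Lambda\in\cL$ arises as a limit in Theorem~\ref{thm:lattice}. That theorem holds for every approximating sequence, so a diagonal argument shows that $\Phi$ is continuous and $\Lambda\mapsto P_\Lambda$ is weakly continuous.

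Let $g$ be a bounded continuous function of $(z,i)$, and put $G(\Lambda)=\int g\,dP_\Lambda$. By Theorem~\ref{thm:lattice} and passage to subsequences,
\[ \expect[g(\mathbf z_n,\orb(X_n,r))]-G(\Lambda_n(r))\to0,\qquad\frac{\cE_n(r)}{n^{2/3}\Phi(\Lambda_n(r))}\to1 \]
as $n\to\infty$ with $\Lambda_n(r)$ in any fixed compact set. By Proposition~\ref{prop:equi}, a large compact set contains $\Lambda_n(r)$ for all but an arbitrarily small fraction of the $n\le N$. Averaging over $n$ and applying that proposition again proves the limits.

Finally fix $i$, and take a lattice $\Lambda$ with a primitive vector $z=(s,0)$, where $s>0$ is small. Along an approximating sequence, Lemma~\ref{lem:short} gives $v_n(z)=v_*$, and $R\to s^{-3/2}$. By Lemma~\ref{lem:poisson},
\[ i!\,m_\Lambda(iz)=H(z)^i\bigl(1+O(i^2s^{3/2})\bigr), \]
which is positive for small $s$. By \eqref{eq:limitmoments} we get $P_\Lambda[I\ge i]>0$. This persists on a neighbourhood of $\Lambda$, which has positive Haar measure.
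\end{proof}

\begin{remark}\label{rem:three}
If the irrationality exponent of $r$ exceeds $3$, then Lemma~\ref{lem:peaks}(b) shows that $n^{-2/3}\cE_n(r)$, with $n$ uniform on $\{1,\ldots,N\}$, is not tight. So convergence along all $N$ fails for every such $r$.
\end{remark}

\section{Application to Vietoris--Rips complexes}\label{sect:vr}

Let $0<r<1/2$. The simplices of the Vietoris--Rips complex $\mathbf{VR}(X;r)$ are the subsets of $X$ with diameter below $r$. By \cite[Section~6]{AAM}, repeatedly deleting dominated vertices reduces it to a homotopy equivalent \emph{core}, whose vertices are the periodic points of $f_r$.

\begin{theorem}
Let $0<r<1/2$ be irrational with irrationality exponent $2$, and let $\omega(n)\to\infty$.
\begin{itemize}
\item[(a)] For all $n$ outside a set of density zero, the expected number of vertices in the core of $\mathbf{VR}(X_n;r)$ lies between $n^{2/3}/\omega(n)$ and $n^{2/3}\omega(n)$.
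\item[(b)] Along all $n$ it lies between $n^{1/2-o(1)}$ and $n^{3/4+o(1)}$, and neither exponent can be improved.
\end{itemize}
\end{theorem}
\begin{proof}
The expectation is $\cE_n(r)$. Part (a) follows from Theorem~\ref{thm:typical} because $0<\Phi<\infty$, and part (b) follows from Theorem~\ref{thm:extremes}.
\end{proof}

\appendix
\section{Proofs of the Poisson estimates and of equidistribution}\label{app}

Write $\po(\lambda,j)=e^{-\lambda}\lambda^j/j!$. For an integer $t\ge1$ and $x>-t$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\po(t+x,t)=\frac{e^{-\psi-\theta_t}}{\sqrt{2\pi t}},\qquad\psi=\int_0^x\frac{s\,ds}{t+s}\ge\frac{x^2}{2(t+|x|)},\qquad0<\theta_t<\frac1{12t}.
\end{equation}
If $|x|\le t/2$, then $\psi=x^2/2t+O(|x|^3/t^2)$.

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
We have $h(v)=\po(t+x,t)/A$ and $nA=t+x$. So \eqref{eq:stirling} gives the bound $1/(A\sqrt t)$ and the asymptotic formula. It also gives the first bound in \eqref{eq:weight} when $nA\ge t/2$.

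If $nA<t/2$, then $x^2/(t+|x|)\le t$. For $t=1$ use $h(v)\le n$. For $t\ge2$, the expression $h(v)=\frac nt\po(nA,t-1)$ increases with $nA$ on $[0,t/2]$. It is therefore at most its value at $t/2$, which is at most $Cnt^{-3/2}e^{-ct}$.

For the second bound let $\theta=\|v\|^2/t\ge1$. If $\theta>1$, then $|x|=\sqrt{\theta t}$ and $x^2/(t+|x|)\ge\sqrt\theta/2$. In all cases, therefore,
\[ h(v)\le Cn\|v\|^{-3}\theta^{3/2}e^{-c\sqrt\theta}\le Cn\|v\|^{-3}\theta^{-1}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
For $t\le n$ we have $\rho(v)=\po(n-t-x,n-t)/\po(n,n)$, and $\po(n,n)\ge1/(e\sqrt n)$. Part (a) follows from \eqref{eq:stirling}.

For (b), let $m\in\{n-1,n\}$. The law of $X_m\cap U$ has a density with respect to the Poisson law on $U$. On configurations of $j\le m$ points it equals $\po(n(1-|U|),m-j)/\po(n,m)$. The numerator is at most $C/\sqrt n$, and the denominator equals $\po(n,n)$.
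\end{proof}

Let $u_s(\tau,\xi)=(\tau,\xi+s\tau)$ and $a_L(\tau,\xi)=(L^{1/2}\tau,L^{-1/2}\xi)$, so that $u_{Ls}=a_L^{-1}u_sa_L$. We use the equidistribution of expanding horocycle arcs \cite[Section~2]{KM}. It states that for a continuous, compactly supported function $G$ on $\cL$,
\begin{equation}\label{eq:mixing}
\int_0^1G(a_L^{-1}u_\sigma\Gamma)\,d\sigma\to\int_\cL G\qquad\text{as }L\to\infty,
\end{equation}
uniformly for $\Gamma$ in any compact subset of $\cL$. We combine it with the planar case of the non-divergence argument of Margulis and Dani.

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
The limit is a probability measure, so we may assume that $G$ has compact support. We write $\Lambda_M=\Lambda_M(r)$ and allow real $M$.

Fix a small $\eta>0$. Apart from an arbitrarily small proportion, $[1,N]$ is covered by a fixed number of blocks $(M,(1+\eta)M]$ with $M=N(1+\eta)^{-i}$. For each such block $\Delta_M(r)\to\infty$. A direct computation gives
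\[ \Lambda_n=a_{(M/n)^{4/3}}\,u_{s(n)}\,\Lambda_M,\qquad s(n)=M^{4/3}\Bigl(\frac1M-\frac1n\Bigr). \]
Within the block, $s(n)$ runs through $[0,T]$, where $T=\eta M^{1/3}/(1+\eta)$, in steps of size $(1+O(\eta))M^{-2/3}$. The diagonal factor is within $O(\eta)$ of the identity. Since $G$ is uniformly continuous and $\eta$ is arbitrary, it suffices to prove
\begin{equation}\label{eq:horocycle}
\frac1T\int_0^TG(u_s\Lambda_M)\,ds\to\int_\cL G.
\end{equation}

Fix $L\ge1$ and $0<\varepsilon\le1/4$. For each primitive $z\in\Lambda_M$, taken up to sign, let $I_z$ be the interval of those $s\in[0,T]$ with $|a_Lu_sz|_\infty<1/2$. These intervals are disjoint, because the lattice has covolume one.

For large $M$ none of them is all of $[0,T]$. Indeed, such a $z=(\tau,\xi)$ would have $|\xi|\le\sqrt L$ and $|\tau|\le\sqrt L/T$. Its integer vector $(\ell,w)\ne0$ would then satisfy $|\ell|\le C_{L,\eta}M^{1/3}$ and $|\ell r-w|\le C_{L,\eta}M^{-2/3}$. For large $M$ this forces $\ell\ne0$, and it contradicts $\Delta_M(r)\to\infty$.

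The first coordinate of $a_Lu_sz$ is constant in $s$, and the second is affine with some slope $\lambda$. Suppose $|a_Lu_sz|_\infty<\varepsilon$ for some $s\in[0,T]$. Since $I_z\ne[0,T]$, we have $\lambda\ne0$ and $|I_z|\ge1/(4|\lambda|)$. The set of such $s$ has length at most $2\varepsilon/|\lambda|\le8\varepsilon|I_z|$. So for all $s\in[0,T]$ outside a set of measure $8\varepsilon T$, the lattice $a_Lu_s\Lambda_M$ has no nonzero vector of norm below $\varepsilon$. By Mahler's criterion it then lies in a compact set which depends only on $\varepsilon$.

Up to an error $O(L\|G\|_\infty/T)$, the left side of \eqref{eq:horocycle} equals
\[ \frac1T\int_0^T\!\!\int_0^1G\bigl(a_L^{-1}u_\sigma\,(a_Lu_s\Lambda_M)\bigr)\,d\sigma\,ds. \]
Apply \eqref{eq:mixing} on that compact set. Letting $M\to\infty$, then $L\to\infty$, and then $\varepsilon\to0$ proves \eqref{eq:horocycle}.
\end{proof}

\end{document}
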